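# A short proof that the Poisson boundary of the Heckman–Opdam Laplacian is the Weyl group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schapira proved that, for multiplicities $k\ge 1/2$, the bounded harmonic functions of the Heckman–Opdam Laplacian form a space of dimension $|W|$, and that the $W$-invariant ones are constant. We give a short proof using one explicit Lyapunov function and Duhamel's formula. It needs no coupling, stochastic calculus or special functions, and it works for all $k>0$, as Schapira expected. A separate section answers his question about the change of basis to Opdam's hypergeometric functions.

## 1. Introduction

Let $R$ be a crystallographic root system, not necessarily reduced, in an $n$-dimensional Euclidean space $\mathfrak a$. Let $R^+$ be a set of positive roots, $\mathfrak a_+$ the open positive chamber, $r_\alpha$ the reflection in $\alpha^\perp$, and $W$ the Weyl group. Let $k:R\to(0,\infty)$ be $W$-invariant. We write $\alpha$ also for the linear function $\alpha(x)=\langle\alpha,x\rangle$. Sums, products and minima over $\alpha$ run over $R^+$ unless stated otherwise. Put

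$$
\rho=\frac12\sum_\alpha k_\alpha\alpha,\qquad d(x)=\min_\alpha|\alpha(x)|.
$$

The Heckman–Opdam Laplacian is

$$
\mathcal Lf=\Delta f+\sum_\alpha k_\alpha\coth\frac\alpha2\,\partial_\alpha f-\sum_\alpha q_\alpha\,(f-f\circ r_\alpha),
\qquad q_\alpha=\frac{k_\alpha\langle\alpha,\alpha\rangle}{4\sinh^2(\alpha/2)} .
$$

The closure of $\mathcal L$ on $C_c^\infty(\mathfrak a)$ generates a Feller semigroup of probability kernels $P_t=e^{t\mathcal L}$; see [S2, §5] and [S1, §§2, 3.1]. Since $\mathcal L$ commutes with $W$, so does $P_t$. As in [S3], a bounded Borel function $h$ is *harmonic* if $P_th=h$ for all $t>0$. The cited papers use $e^{t\mathcal L/2}$, which gives the same notion.

**Theorem.** *Let $k>0$. Every bounded harmonic function $h$ has a limit in each chamber,*

$$
\ell_w(h)=\lim_{x\in w\mathfrak a_+,\ d(x)\to\infty}h(x),\qquad w\in W,
$$

*and $h\mapsto(\ell_w(h))_{w\in W}$ is a linear bijection from the bounded harmonic functions onto $\mathbb R^W$. In particular, the bounded harmonic functions form a space of dimension $|W|$, and the $W$-invariant ones are exactly the constants.*

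### Previous results

For multiplicities coming from symmetric spaces, the statement about invariant functions goes back to Furstenberg [F]. Schapira [S3, Theorems 1.1 and 1.2] proved the last sentence of the theorem for $k\ge1/2$, and remarked that $k>0$ should suffice. I know of no other proof, and of no extension to all $k>0$.

His proof takes four results from [S1]: the stochastic differential equation of the radial process, the fact that it avoids the walls, its law of large numbers, and the fact that the full process eventually stops jumping. It then constructs a mirror coupling of radial processes. This coupling is lifted to the jump process, one root at a time, by adapting Chybiryakov's skew-product representation [Ch].

### What is new

The proof below uses none of these ingredients. Its only input from Heckman–Opdam theory is the existence of $P_t$, which is needed to state the theorem. It rests on two estimates.

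1. For small $\varepsilon$, the function $V=\sum_\alpha(\cosh\alpha)^{-\varepsilon}$ satisfies $\mathcal LV\le-\gamma V$ with $\gamma>0$.
2. Consequently, deep in a chamber, $P_t$ differs from a Gaussian semigroup by $O(V)$, uniformly in $t$.

The invariant and non-invariant cases are treated together, and the restriction $k\ge1/2$ disappears. The whole proof is in Section 2. Section 3, which the proof does not use, answers the question that closes [S3].

The idea of describing $h$ by one limit per chamber is Schapira's. The general tools are classical: the first estimate is a Foster–Lyapunov inequality (see [MT]), and the second is proved in the manner of Cook's method in scattering theory [Co].

## 2. The proof

We write $\|f\|$ for the supremum norm and $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives. Constants $C$ depend only on $R$ and $k$. We begin with three routine remarks.

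First, $\langle\alpha,\rho\rangle>0$ for all $\alpha\in R^+$. It suffices to check this for simple $\alpha$. In that case $r_\alpha$ permutes the positive roots not proportional to $\alpha$, so their total contribution to $\langle\alpha,\rho\rangle$ is zero.

Second, since $\coth(s/2)=1+2/(e^s-1)$, off the walls we have

$$
\mathcal Lf=Df+\sum_\alpha b_\alpha\,\partial_\alpha f-\sum_\alpha q_\alpha\,(f-f\circ r_\alpha),
\qquad D=\Delta+2\partial_\rho,\quad b_\alpha=\frac{2k_\alpha}{e^\alpha-1}.
\tag{1}
$$

Third,

$$
\frac{d}{dt}P_tf(x)=P_t\mathcal Lf(x)\qquad\text{for } f\in C_b^\infty .
\tag{2}
$$

Indeed, by Taylor's formula the singularities of the drift and difference terms cancel. So $\mathcal Lf$ is continuous and bounded by $C\|f\|_{C^2}$. Let $f_j(x)=\eta(x/j)f(x)$, where $\eta\in C_c^\infty$ equals $1$ on the unit ball. Then $f_j\to f$ and $\mathcal Lf_j\to\mathcal Lf$ pointwise and boundedly. Passing to the limit in $P_tf_j-f_j=\int_0^tP_s\mathcal Lf_j\,ds$ gives (2).

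### The Lyapunov function

For $0<\varepsilon\le1/2$ put

$$
\phi(s)=(\cosh s)^{-\varepsilon},\qquad V(x)=\sum_\alpha\phi(\alpha(x)).
$$

The function $V$ lies in $C_b^\infty$, and it is $W$-invariant because $\phi$ is even. Also

$$
e^{-\varepsilon d(x)}\le V(x)\le Ce^{-\varepsilon d(x)}.
\tag{3}
$$

**Lemma 1.** *If $\varepsilon$ is small enough, there is $\gamma>0$ such that $P_tV\le e^{-\gamma t}V$ for all $t\ge0$.*

*Proof.* By (2) it suffices to show that $\mathcal LV\le-\gamma V$. By invariance and continuity we may work on $\mathfrak a_+$. The difference terms in (1) vanish on $V$. We have

$$
\phi'=-\varepsilon\,\phi\tanh,\qquad
\phi''=\big(\varepsilon^2\tanh^2-\varepsilon(1-\tanh^2)\big)\phi\le\varepsilon^2 .
$$

Let $K=\sum_\alpha\langle\alpha,\alpha\rangle$. Let $m>0$ be the least of the numbers $\langle\alpha,\alpha\rangle$ and $2\langle\alpha,\rho\rangle$, for $\alpha\in R^+$. With $\tau_\alpha=\tanh\alpha(x)\in(0,1)$,

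$$
DV=\sum_\alpha\Big(\varepsilon^2\langle\alpha,\alpha\rangle\tau_\alpha^2-\varepsilon\big[\langle\alpha,\alpha\rangle(1-\tau_\alpha^2)+2\langle\alpha,\rho\rangle\tau_\alpha\big]\Big)\phi(\alpha)
\le(K\varepsilon^2-m\varepsilon)V,
$$

because $1-\tau_\alpha^2+\tau_\alpha\ge1$.

It remains to bound the singular drift. Since $\phi''\le\varepsilon^2$, we have $\partial_\alpha^2V\le K\varepsilon^2\langle\alpha,\alpha\rangle$ on all of $\mathfrak a$. Since $V\circ r_\alpha=V$, we have $\partial_\alpha V=0$ on $\alpha^\perp$. Integrating from $\alpha^\perp$ to $x$ in the direction $\alpha$ gives

$$
\partial_\alpha V(x)\le K\varepsilon^2\alpha(x).
$$

For $s>0$ we have $s/(e^s-1)\le e^{-s/2}\le\phi(s)$. As $b_\alpha>0$ on $\mathfrak a_+$, it follows that $b_\alpha\partial_\alpha V\le2k_\alpha K\varepsilon^2\phi(\alpha)$. Altogether,

$$
\mathcal LV\le\big(K(1+2\max k)\,\varepsilon^2-m\varepsilon\big)V,
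$$

and the coefficient is negative for small $\varepsilon$. ∎

Fix such $\varepsilon$ and $\gamma$.

### Comparison with a Gaussian

The semigroup of the constant-coefficient operator $D$ is

$$
Q_tf(x)=(4\pi t)^{-n/2}\int_{\mathfrak a}e^{-|y-x-2t\rho|^2/4t}f(y)\,dy .
$$

For bounded Borel $f$, the kernel and its gradient give the usual bounds

$$
\|Q_tf\|\le\|f\|,\qquad\|\nabla Q_tf\|\le t^{-1/2}\|f\|.
\tag{4}
$$

Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi(x)=\prod_\alpha\theta(\alpha(x))$. This function is supported in $\mathfrak a_+$ and equals $1$ on $\mathfrak a_+\cap\{d\ge2\}$.

**Lemma 2.** *For all bounded Borel $f$ and all $t>0$,*

$$
|P_t(\chi f)-\chi\,Q_tf|\le C\|f\|\,V .
$$

*Proof.* For $g\in C_b^\infty$, formula (1) gives

$$
\mathcal L(\chi g)-\chi Dg
=\big(g\,D\chi+2\langle\nabla\chi,\nabla g\rangle\big)
+\sum_\alpha b_\alpha\,\partial_\alpha(\chi g)
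-\sum_\alpha q_\alpha\big(\chi g-(\chi g)\circ r_\alpha\big).
$$

We bound the three parts using (3).

- The derivatives of $\chi$ are bounded and vanish where $d>2$, so they are $O(V)$.
- The function $\partial_\alpha(\chi g)$ vanishes unless $\alpha(x)\ge1$. There $0<b_\alpha(x)\le Ce^{-\alpha(x)}\le CV(x)$.
- Both $\chi g$ and $(\chi g)\circ r_\alpha$ vanish unless $|\alpha(x)|\ge1$. There $0<q_\alpha(x)\le Ce^{-|\alpha(x)|}\le CV(x)$.

Hence, off the walls and then everywhere by continuity,

$$
|\mathcal L(\chi g)-\chi Dg|\le C\big(\|g\|+\|\nabla g\|\big)V.
\tag{5}
$$

Now let $f\in C_b^\infty$ and $g_s=Q_{t-s}f$. The map $s\mapsto g_s$ is differentiable in the supremum norm, with derivative $-Dg_s$. Differentiating $P_s(\chi g_s)$ by (2) and integrating over $[0,t]$ gives Duhamel's formula

$$
P_t(\chi f)-\chi Q_tf=\int_0^tP_s\big[\mathcal L(\chi g_s)-\chi Dg_s\big]\,ds .
$$

By (5), (4) and Lemma 1, the right side is bounded in absolute value by

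$$
C\|f\|\,V\int_0^te^{-\gamma s}\big(1+(t-s)^{-1/2}\big)\,ds\le C\|f\|\,V\Big(\frac2\gamma+2\Big).
$$

This proves the lemma for $f\in C_b^\infty$.

For fixed $x$ and $t$, the map $f\mapsto P_t(\chi f)(x)-\chi(x)Q_tf(x)$ is integration against a finite signed measure. Smooth test functions determine its total variation, so the bound holds for all bounded Borel $f$. ∎

For $w\in W$, let $\chi_w=\chi\circ w^{-1}$, and let $Q_t^w$ be $Q_t$ with $w\rho$ in place of $\rho$. By symmetry, (4) and Lemma 2 hold for $\chi_w$ and $Q_t^w$. The $\chi_w$ have disjoint supports and sum to $1$ where $d\ge2$, so

$$
0\le1-\sum_w\chi_w\le CV.
\tag{6}
$$

### Proof of the theorem

*The limits exist.* Let $h$ be bounded and harmonic. Then

$$
h=P_th=\sum_wP_t(\chi_wh)+P_t\Big[\Big(1-\sum_w\chi_w\Big)h\Big].
$$

Apply Lemma 2 to the sum, and (6) and Lemma 1 to the last term. This gives

$$
\Big|h-\sum_w\chi_w\,Q_t^wh\Big|\le C\|h\|V\qquad\text{for all }t>0 .
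$$

Choose $t_j\to\infty$ such that $Q^w_{t_j}h(0)$ converges for every $w$, say to $\ell_w$. By the gradient bound (4), $Q^w_{t_j}h(x)\to\ell_w$ for every $x$. Therefore

$$
\Big|h-\sum_w\ell_w\chi_w\Big|\le C\|h\|V.
\tag{7}
$$

By (3), the limit $\ell_w(h)$ exists and equals $\ell_w$.

*Injectivity.* If all $\ell_w$ vanish, then (7) and Lemma 1 give $|h|=|P_th|\le C\|h\|e^{-\gamma t}V$ for all $t$. So $h=0$.

*Surjectivity.* Lemma 2 with $f=1$ gives $|P_t\chi_w-\chi_w|\le CV$. Applying $P_s$, we get

$$
|P_{s+t}\chi_w-P_s\chi_w|\le Ce^{-\gamma s}V\qquad(s,t>0).
$$

So $P_s\chi_w$ converges uniformly as $s\to\infty$. Its limit $h_w$ is bounded and satisfies $P_th_w=h_w$ and $|h_w-\chi_w|\le CV$. Thus $h_w$ is harmonic, with limit $1$ in $w\mathfrak a_+$ and limit $0$ in every other chamber.

*Invariant functions.* Constants are harmonic. If $h$ is bounded, harmonic and $W$-invariant, then all the $\ell_w(h)$ equal one number $\ell$. By injectivity, $h=\ell$. ∎

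## 3. Complement: identifying the basis

For $k\ge1/2$, Schapira [S3] gives two bases of the bounded harmonic functions: the probabilities of ending in a given chamber, and Opdam's functions $G_{v\rho}$, $v\in W$. He asks for the coefficients relating them. We determine these for all $k>0$.

The Cherednik operators are

$$
T_\xi f=\partial_\xi f+\sum_\alpha k_\alpha\frac{\alpha(\xi)}{1-e^{-\alpha}}(f-f\circ r_\alpha)-\langle\rho,\xi\rangle f .
$$

In this section only, we use the following facts from [O] and [S2, §2 and Lemma 3.1].

- For an orthonormal basis $(\xi_i)$, one has $\sum_iT_{\xi_i}^2=\mathcal L+|\rho|^2$.
- For $\lambda\in\mathfrak a$ there is a unique analytic function $G_\lambda$ with $G_\lambda(0)=1$ and $T_\xi G_\lambda=\langle\lambda,\xi\rangle G_\lambda$ for all $\xi$.
- The function $G_\lambda$ is positive, and its average $|W|^{-1}\sum_wG_\lambda\circ w$ depends only on the orbit $W\lambda$.

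Let $X$ be the càdlàg Markov process with semigroup $P_t$.

**Proposition.** *For all $k>0$,*

$$
h_w(x)=\frac1{|W|}\,G_\rho(w^{-1}x)=\mathbb P_x\big(X_t\in w\mathfrak a_+\text{ for all large }t\big).
\tag{8}
$$

*In particular, bounded harmonic functions are analytic. The $G_{v\rho}$ form a basis of the bounded harmonic functions, and $G_{v\rho}=\sum_wa_v(w)h_w$, where $a_v$ is the unique solution of the triangular system*

$$
a_v(w)\,(w\rho-v\rho)=\sum_{\alpha\in R^+\cap wR^+}k_\alpha\,a_v(r_\alpha w)\,\alpha\qquad(w\in W)
\tag{9}
$$

*that satisfies $\sum_wa_v(w)=|W|$.*

*Proof.* Let $G=G_{v\rho}$. Since $G_{-\rho}=1$ and $-\rho\in W\rho$, the facts above give $0<G\le|W|$ and $\mathcal LG=0$. Let $\sigma_j$ be the exit time of $X$ from the open ball of radius $j>|x|$. Dynkin's formula, applied to $\eta(\cdot/j)G$ at time $t\wedge\sigma_j$, gives $G(x)=P_tG(x)$ in the limit $j\to\infty$. So the theorem applies, and $G=\sum_wa_v(w)h_w$ with $a_v(w)=\ell_w(G)$.

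By injectivity, $\sum_wh_w=1$ and $h_w=h_{\mathrm{id}}\circ w^{-1}$. Hence $h_w(0)=1/|W|$, and $G(0)=1$ gives the normalization.

Next we take the leading term of the eigenvalue equations in each chamber, as is done for $G_0$ in [S2, §3.2]. Let $d(x)\to\infty$ within $w\mathfrak a_+$ in the equation $T_\xi G=\langle v\rho,\xi\rangle G$. The factor $(1-e^{-\alpha(x)})^{-1}$ tends to $1$ if $\alpha\in wR^+$, and to $0$ otherwise. Thus $\partial_\xi G$ has a limit. This limit is $0$, because $G(x+\xi)-G(x)\to0$. Using $\sum_{\alpha\in R^+\cap wR^+}k_\alpha\alpha=\rho+w\rho$, we obtain (9).

In (9), each $r_\alpha w$ has greater Coxeter length than $w$, and $w\rho\ne v\rho$ unless $w=v$. Descending induction on length shows that a solution vanishes at every $w\ne v$ that is at least as long as $v$, and that it is determined by its value at $v$. This gives uniqueness of the normalized solution, and shows that $a_v(v)\ne0$. The matrix $(a_v(w))$ is therefore triangular and invertible. For $v=\mathrm{id}$ we get $G_\rho=|W|h_{\mathrm{id}}$, which gives the first equality in (8).

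Finally, by Lemma 1, $V(X_t)$ is a nonnegative supermartingale whose mean tends to $0$. So almost surely $V(X_t)\to0$, and hence

$$
h_w(X_t)-\mathbf 1_{w\mathfrak a_+}(X_t)\to0 .
$$

The bounded martingale $h_w(X_t)$ converges almost surely, so the indicator is eventually constant. Taking expectations gives the second equality in (8). ∎

## References

[Ch] O. Chybiryakov, *Skew-product representations of multidimensional Dunkl Markov processes*, Ann. Inst. Henri Poincaré Probab. Stat. 44 (2008), 593–611.

[Co] J. M. Cook, *Convergence to the Møller wave-matrix*, J. Math. and Phys. 36 (1957), 82–87.

[F] H. Furstenberg, *A Poisson formula for semi-simple Lie groups*, Ann. of Math. 77 (1963), 335–386.

[MT] S. P. Meyn and R. L. Tweedie, *Stability of Markovian processes III: Foster–Lyapunov criteria for continuous-time processes*, Adv. Appl. Probab. 25 (1993), 518–548.

[O] E. M. Opdam, *Harmonic analysis for certain representations of graded Hecke algebras*, Acta Math. 175 (1995), 75–121.

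[S1] B. Schapira, *The Heckman–Opdam Markov processes*, Probab. Theory Related Fields 138 (2007), 495–519; arXiv:math/0605020.

[S2] B. Schapira, *Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel*, Geom. Funct. Anal. 18 (2008), 222–250; arXiv:math/0605045.

[S3] B. Schapira, *Bounded harmonic functions for the Heckman–Opdam Laplacian*, Int. Math. Res. Not. (2009), 3149–3159; arXiv:0809.4232.

References to statements in [S1], [S2] and [S3] follow the arXiv versions.
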